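\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\defeq}{\overset{\operatorname{\scriptstyle def.}}{=}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mult}{\operatorname{mult}}
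\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Q}{\mathscr Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\tx}{\tilde x}

\begin{document}
\title[Gelfand-Tsetlin patterns and finite $W$-algebras]
{Gelfand-Tsetlin patterns and composition multiplicities for finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's theorem, which expresses the composition
multiplicities of Verma modules of a finite $W$-algebra of type $A$ by $IC$
sheaves of graded quiver varieties. The norm of a Gelfand-Tsetlin vector is a
ratio of factorials, and we observe that its polar factors multiply to the Euler
class of a tower of Grassmannians. The contravariant form on each $\ell$-weight
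space is therefore an intersection form, and the decomposition theorem gives its
rank. Neither a convolution algebra nor the Kazhdan-Lusztig conjecture is used.
The conjecture of Brundan-Kleshchev, and hence the Kazhdan-Lusztig conjecture for
$\gl_N$, are consequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $W(\pi)$ be a finite $W$-algebra of $\gl_N$. Brundan and Kleshchev
constructed its Verma modules $M(P)$ and their simple quotients $L(P)$, and
conjectured that the composition multiplicities are values of Kazhdan-Lusztig
polynomials \cite[Conj.~7.17]{BK}. The main theorem of Nakajima's paper
\cite[\S8(i)]{Na} is the formula
\begin{equation*}\tag{$*$}
  [M(P):L(Q)] = \dim H^*\bigl(i_y^!\,IC(\Q^{\bullet\reg}(\bv_Q,\bw))\bigr),
  \qquad y\in \Q^{\bullet\reg}(\bv_P,\bw),
\end{equation*}
where the $\Q^{\bullet\reg}(\bv,\bw)$ are the strata of a graded quiver variety of
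type $A$. It implies the conjecture.

The proof in \cite{Na} modifies the construction of
Braverman-Feigin-Finkelberg-Rybnikov \cite{BFFR} to map $W(\pi)$ to a convolution
algebra. It then identifies standard modules with Verma modules, through a
cyclicity theorem and a slice theorem from the theory of quantum affine algebras
\cite{Na-qaff}, and applies Ginzburg's classification of simple modules \cite{CG}.
The conjecture had been proved earlier by Losev \cite{Losev}, whose method is not
limited to type $A$. He constructs an equivalence with a category of generalized
Whittaker modules, where the multiplicities are reduced to the Kazhdan-Lusztig
conjecture by \cite{MS,Backelin}. Later approaches pass through an equivalence
with modules over KLRW algebras \cite{KTWWY,Webster,SW} or, for enveloping
algebras, through the derived Satake equivalence \cite{BFN}.

In this paper we prove $(*)$, for all highest weights, by computing the rank of
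the contravariant form directly. To an $\ell$-weight $\gamma$ we attach a tower of
Grassmannians $X_\gamma$ with a map $\rho_\gamma$ to a partial flag variety.
Highest weights $P$ index the orbits $O_P$ of a parabolic subgroup on this flag
variety. We show that
\begin{enumerate}
\item $\dim M(P)_\gamma$ is the dimension of the stalk of $\rho_{\gamma*}\C$ on $O_P$,
\item $\dim L(P)_\gamma$ is the multiplicity of $IC(O_P)$ in $\rho_{\gamma*}\C$.
\end{enumerate}
The multiplicity formula follows by taking stalks in the decomposition theorem.
The proof of (1) is a count of Gelfand-Tsetlin patterns, which takes the place of
the cyclicity theorem. For (2) we deform the highest weight. The form becomes
diagonal, and its entries are ratios of factorials. The poles of these factorials
give the tangent weights of $X_\gamma$, and what remains is an invertible
characteristic class, which does not affect the rank.

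Thus we construct no action by correspondences and no equivalence of categories.
On $W(\pi)$ we quote only the PBW theorem, for the algebra and for its Verma
modules, and the Gelfand-Tsetlin formulas. The one deep ingredient is the
decomposition theorem.

Several ideas below come from earlier work. The deformation of the highest weight
is Jantzen's \cite{Jantzen}. For a generic highest weight, the contravariant form
was identified with a localized intersection pairing in \cite{Braverman,BFFR}; see
\cite[\S1.5]{BMRT} for an expectation on its specialization in the affine case.
The relation between intersection forms and multiplicities of $IC$ sheaves is
standard \cite[Ch.~8]{CG}, \cite[\S3]{JMW}. Modules were realized in the dual of
the Gelfand-Tsetlin subalgebra in \cite{EMV,Hartwig}, and a related realization of
Verma modules of $\gl_N$ is in \cite{FGRZ}. Varieties like $X_\gamma$ occur as
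resolutions of Schubert varieties \cite{Cibotaru,Iezzi}. What we add is the
counting argument of Lemma~\ref{lem:embed}, and the comparison of the two forms at
an arbitrary highest weight in \S\ref{sec:form}.

In \S\ref{sec:W} we recall what is needed on $W(\pi)$, and embed a Verma module
into the dual of a polynomial ring. In \S\ref{sec:tower} we study $X_\gamma$. In
\S\ref{sec:form} we prove (1) and (2). In \S\ref{sec:quiver} we identify graded
quiver varieties with slices in the flag variety; this serves only to put the
result in the form $(*)$. In \S\ref{sec:simple} we deduce the multiplicity formula.

\subsection*{Notation}
For $m,m'\in\C$ we write $m'\succeq m$ if $m'-m\in\Z_{\ge0}$, and $m'\succ m$ if
$m'-m\in\Z_{>0}$. We put $R=\C[[t]]$ and $K=\C((t))$. Varieties are reduced,
cohomology has complex coefficients, and $\dim H^*$ is the total dimension.
Functors on sheaves are derived, and $IC$ complexes are normalized to be perverse.
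The inclusion of a point $y$ is denoted by $i_y$.

\section{Finite $W$-algebras}\label{sec:W}

\subsection{Generators}
Fix a pyramid $\pi$ with row lengths $0<p_1\le\dots\le p_n$. Put
$d_i=p_1+\dots+p_i$ and $N=d_n$. The algebra $W(\pi)$ is generated by the
coefficients of series $D_i(u)$ ($1\le i\le n$) and $E_i(u)$, $F_i(u)$
($1\le i<n$) \cite{BK-alg}. Another pyramid with the same row lengths only
renumbers the generators, up to sign \cite[\S2.3]{BK}, so we take $\pi$
left-justified. Following \cite[\S2]{FMO1}, put $\sA_0(u)=1$ and
\begin{gather*}
  \sA_i(u)\defeq\prod_{j\le i}(u-j+1)^{p_j}D_j(u-j+1),\\
  \sB_i(u)\defeq(u-i+1)^{p_{i+1}-p_i}\sA_i(u)E_i(u-i+1),\qquad
  \sC_i(u)\defeq F_i(u-i+1)\sA_i(u).
\end{gather*}
These are polynomials in $u$ whose coefficients generate $W(\pi)$. The
coefficients of $\sA_n(u)$ are central. Those of all the $\sA_i(u)$ generate a
commutative polynomial ring $\Gamma$. Writing
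\[
  \sA_i(u)=\prod_{\alpha=1}^{d_i}(u+x_{i\alpha}),
\]
we regard $\Gamma$ as the ring of polynomial functions of an array
$x=(x_{i\alpha})_{i\le n,\,\alpha\le d_i}$ which are symmetric in each row.

An {\it $\ell$-weight\/} is a character of $\Gamma$, that is, a tuple
$\gamma=(\gamma_1,\dots,\gamma_n)$ of monic polynomials of degrees $d_i$, the
values of the $\sA_i(u)$. For a module $M$ we denote the generalized eigenspace by
$M_\gamma$, and put $\ch M=\sum_\gamma\dim M_\gamma\,[\gamma]$.

\subsection{Verma modules}\label{subsec:Verma}
A {\it highest weight\/} is a tuple $P=(P_1,\dots,P_n)$ of monic polynomials of
degrees $p_i$. The Verma module $M(P)$ is the universal module generated by a
vector $v_+$ with
\[
  \sB_i(u)v_+=0,\qquad \sA_i(u)v_+=P_1(u)\cdots P_i(u)\,v_+ .
\]
Its unique simple quotient is $L(P)$. We use the PBW theorem in the following form
(\cite[Th.~6.2]{BK-alg}, \cite[Th.~6.1]{BK}).
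\begin{itemize}
\item[(a)] For the Kazhdan filtration, $\gr W(\pi)$ is a commutative polynomial
ring in the symbols of certain elements $F_{i,j}^{(r)}$, $D_i^{(r)}$,
$E_{i,j}^{(r)}$ of positive degrees. For each $i<j$ there are $p_i$ elements
$F_{i,j}^{(r)}$, which are iterated commutators of one coefficient from each of
$F_i(u),\dots,F_{j-1}(u)$. The same holds for $E$.
\item[(b)] The ordered monomials in the $F_{i,j}^{(r)}$, applied to $v_+$, form a
basis of $M(P)$. In any module, a $\Gamma$-eigenvector killed by all $\sB_i(u)$
generates a quotient of some $M(Q)$.
\end{itemize}

We grade $M(P)$ by {\it depth}, so that $v_+$ has depth $0$ and $F_{i,j}^{(r)}$
raises it by $j-i$. The depth is the amount by which the eigenvalue of
$\sum_{i,\alpha}x_{i\alpha}\in\Gamma$ has dropped, so it is determined by the
$\ell$-weight. By (b) the Hilbert series of $M(P)$ is
\begin{equation}\label{eq:Hilbert}
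  \prod_{i<j}(1-q^{j-i})^{-p_i}.
\end{equation}

In a nonzero subquotient of $M(P)$, an eigenvector of least depth generates a
quotient of some $M(Q)$, and $\prod Q_i=\prod P_i$ as $\sA_n(u)$ is central. There
are finitely many such $Q$, and $\ell$-weight spaces are finite dimensional. Hence
$M(P)$ has finite length, with composition factors among these $L(Q)$. The
characters $\ch L(Q)$ are linearly independent, since their terms of least depth
are distinct.

\subsection{Gelfand-Tsetlin formulas}
Let $\delta_{i\alpha}$ be the array with $1$ in place $(i,\alpha)$ and $0$
elsewhere. The formulas of Futorny-Molev-Ovsienko (\cite[Th.~4.1]{FMO1}, written
as difference operators in \cite[\S3.4]{FMO2}) give a right action of $W(\pi)$ on
rational functions $f(x)$. Elements of $\Gamma$ act by multiplication, and
$f\cdot\sB_i(u)$, $f\cdot\sC_i(u)$ are the polynomials in $u$ of degree $<d_i$
whose values at $u=-x_{i\alpha}$ are, respectively,
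\begin{equation}\label{eq:GT}
  -\sA_{i+1}(-x_{i\alpha})\,f(x+\delta_{i\alpha}),\qquad
  \sA_{i-1}(-x_{i\alpha})\,f(x-\delta_{i\alpha}).
\end{equation}

Let $f\in\Gamma$. Expressing $f$ by power sums, we find $f_i^\pm(u)\in\Gamma[u]$
with $f(x\pm\delta_{i\alpha})=f_i^\pm(-x_{i\alpha})$ for all $\alpha$. So the two
polynomials are remainders on division by a monic polynomial:
\begin{equation}\label{eq:rem}
  f\cdot\sB_i(u)\equiv-\sA_{i+1}(u)f_i^+(u),\qquad
  f\cdot\sC_i(u)\equiv\sA_{i-1}(u)f_i^-(u)\pmod{\sA_i(u)}.
\end{equation}
In particular the action preserves $\Gamma$. Therefore
$\Gamma^*=\Hom_\C(\Gamma,\C)$ is a left $W(\pi)$-module, and so are
$\Hom_\C(\Gamma,R)$ and $\Hom_\C(\Gamma,K)$. We write $\ev_x$ for the evaluation
at an array $x$.

\subsection{Patterns}\label{subsec:pattern}
Fix a highest weight $P$, and write
\[
  P_i(u)=\prod_{d_{i-1}<\alpha\le d_i}(u+m_\alpha).
\]
A {\it pattern\/} is an array $x$ of complex numbers with
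\[
  x_{n\alpha}=m_\alpha,\qquad x_{i\alpha}\preceq x_{i+1,\alpha}
  \quad(i<n,\ \alpha\le d_i).
\]
Its $\ell$-weight is $\ev_x$, and its depth is
$\sum_{i,\alpha}(m_\alpha-x_{i\alpha})$. Let $x^0$ be the pattern of depth $0$.
For $d_{i-1}<\alpha\le d_i$, the numbers $m_\alpha-x_{j\alpha}$ ($i\le j<n$) form
an arbitrary partition with at most $n-i$ parts. So the generating function of
patterns by depth is again \eqref{eq:Hilbert}.

At $x^0$ the polynomial $\sA_i$ divides $\sA_{i+1}$, whence
$\sB_i(u)\ev_{x^0}=0$ by \eqref{eq:rem}. We get a homomorphism $M(P)\to\Gamma^*$
with $v_+\mapsto\ev_{x^0}$.

\begin{Lemma}\label{lem:embed}
The homomorphism $M(P)\to\Gamma^*$ is injective.
\end{Lemma}

\begin{proof}
We first show, by induction on the depth, that the image contains $\ev_y$ for
every pattern $y$. If $y\ne x^0$, take the least $i$ such that
$y_{i\alpha}\ne y_{i+1,\alpha}$ for some $\alpha$. Then $x=y+\delta_{i\alpha}$ is a
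pattern. Suppose that $m=x_{i\alpha}$ occurs exactly $s$ times in row $i-1$. By the
choice of $i$, it occurs at least $s$ times in row $i$ of $y$, and hence more than
$s$ times in row $i$ of $x$. Evaluate the second congruence in \eqref{eq:rem} at
$x$, and compare the coefficients of $(u+m)^s$. We find that the $s^{\mathrm{th}}$
derivative of $\sC_i(u)$ at $u=-m$ sends $\ev_x$ to a nonzero multiple of $\ev_y$.

Let $h(k)$ be the number of patterns of depth $\le k$. It is also the dimension of
the part $M(P)_{\le k}$ of depth $\le k$. Distinct characters of $\Gamma$ are
linearly independent, and at most $\prod d_i!$ patterns give the same character.
So the image of $M(P)_{\le k}$ has dimension at least $h(k)/\prod d_i!$.

The kernel is graded. Suppose that it contains $v\ne0$, of depth $k_0$. By (a) and
(b), $\gr M(P)$ for the Kazhdan filtration is the polynomial ring in the symbols of
the $F_{i,j}^{(r)}$, which act by multiplication. As this ring is a domain, the
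ordered monomials in the $F_{i,j}^{(r)}$ applied to $v$ are linearly independent.
So the image of $M(P)_{\le k}$ has dimension at most $h(k)-h(k-k_0)$. By
\eqref{eq:Hilbert}, $h(k)$ is asymptotic to a positive multiple of a power of $k$.
Hence this difference is $o(h(k))$, a contradiction.
\end{proof}

\section{Towers of Grassmannians}\label{sec:tower}

\subsection{Orbits}
Fix a monic polynomial $Z(u)$ of degree $N$. From now on all highest weights
satisfy $\prod Q_i=Z$, and all $\ell$-weights satisfy $\gamma_n=Z$. For a monic
polynomial $f$, let $r(f,m)$ be the number of its factors $u+m'$ with
$m'\succeq m$.

Take a vector space $W=\bigoplus_{m\in\C}W(m)$ with
$Z(u)=\prod(u+m)^{\dim W(m)}$. Put $W(\succeq m)=\bigoplus_{m'\succeq m}W(m')$, and
$W^\omega=\bigoplus_{m\in\omega}W(m)$ for $\omega\in\C/\Z$. Let $\cF$ be the variety
of flags $U_1\subset\dots\subset U_n=W$ with $\dim U_i=d_i$ and
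$U_i=\bigoplus_\omega U_i\cap W^\omega$. It is a partial flag variety if the roots
of $Z$ are integers. In general each of its components is a product of such.

The stabilizer $G$ of all the $W(\succeq m)$ is a parabolic subgroup of
$\prod\GL(W^\omega)$. By the Bruhat decomposition its orbits on $\cF$ are indexed
by highest weights:
\[
  O_Q\defeq\{U\in\cF\mid
  \dim U_i\cap W(\succeq m)=r(Q_1\cdots Q_i,m)\text{ for all }i,m\}.
\]
The stabilizers are intersections of two parabolic subgroups, hence connected.

\subsection{Definition}
For an $\ell$-weight $\gamma$, let $X_\gamma$ be the variety of collections of
subspaces $U_i(m)\subset W$ ($1\le i\le n$, $m\in\C$) such that
\[
  U_i(m+1)\subset U_i(m)\subset U_{i+1}(m),\quad
  U_n(m)=W(\succeq m),\quad \dim U_i(m)=r(\gamma_i,m).
\]
It may be empty. It has a $G$-equivariant map $\rho_\gamma\colon X_\gamma\to\cF$,
given by $U_i=\sum_m U_i(m)$. Let $\cG_i(m)$ be the vector bundle
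$U_i(m)/U_i(m+1)$. Its rank is the multiplicity of $u+m$ in $\gamma_i$.

Choose the subspaces for $i=n-1,\dots,1$ in turn, and for each $i$ in decreasing
order of $m$. At each step $\cG_i(m)$ is an arbitrary subspace of a given dimension
in $U_{i+1}(m)/U_i(m+1)$. Thus $X_\gamma$ is a finite tower of Grassmann bundles.
In particular it is smooth and projective, the ring $H^*(X_\gamma)$ is generated
by the Chern classes of the $\cG_i(m)$, and in equivariant $K$-theory
\begin{equation}\label{eq:tangent}
  TX_\gamma=\sum_{i<n}\sum_m\Hom\bigl(\cG_i(m),\,U_{i+1}(m)/U_i(m)\bigr).
\end{equation}

By the decomposition theorem \cite{BBD}, $\rho_{\gamma*}\C$ is a direct sum of
shifted simple perverse sheaves. They are $G$-equivariant and the stabilizers are
connected, so each is some $IC(O_Q)$. We denote by $\mult(Q,\gamma)$ the number of
summands which are shifts of $IC(O_Q)$.

\subsection{Slices and fixed points}\label{subsec:slice}
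Fix $P$ and $m_\alpha$ as in \S\ref{subsec:pattern}. Choose a basis
$e_1,\dots,e_N$ of $W$ with $e_\alpha\in W(m_\alpha)$. Let $W_i$ be spanned by the
$e_\alpha$ with $d_{i-1}<\alpha\le d_i$, and put $W_i(m)=W_i\cap W(m)$. The
subspaces $W_{\le i}=W_1\oplus\dots\oplus W_i$ form a point $o\in O_P$. Consider
the unipotent groups
\[
  G'=1+\bigoplus_{i<j,\ m'\succeq m}\Hom(W_i(m),W_j(m')),\qquad
  G''=1+\bigoplus_{i<j,\ m'\prec m}\Hom(W_i(m),W_j(m')).
\]
The map $(g',g'')\mapsto g'g''o$ identifies $G'\times G''$ with the open cell of
$\cF$ centered at $o$. Put
\[
  S\defeq G''o,\qquad Y_\gamma\defeq\rho_\gamma^{-1}(S).
\]
Since $G'\subset G$, the action gives open embeddings
\begin{equation}\label{eq:product}
  G'\times S\subset\cF,\qquad G'\times(O_Q\cap S)\subset O_Q,\qquad
  G'\times Y_\gamma\subset X_\gamma .
\end{equation}
Hence $Y_\gamma$ is smooth, and $IC(O_Q)|_S$ is a shift of $IC(O_Q\cap S)$,
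understood as zero if $O_Q\cap S$ is empty.

Let $\tau\in T=\C^*$ act by $e_\alpha\mapsto\tau^\alpha e_\alpha$. Then
$T\subset G$, and $T$ contracts $S$ to $o$ as $\tau\to0$. The tangent space of
$O_P$ at $o$ is $\operatorname{Lie}G'$, so $O_P\cap S$ is finite. Being
$T$-stable, it is $\{o\}$.

A $T$-fixed point of $Y_\gamma$ lies over $o$ and consists of coordinate
subspaces. It is therefore of the form
\begin{equation}\label{eq:fixed}
  U_i(m)=\operatorname{span}\{e_\alpha\mid \alpha\le d_i,\ x_{i\alpha}\succeq m\}
\end{equation}
for a unique array $x$. The conditions defining $X_\gamma$ say precisely that $x$
is a pattern of $\ell$-weight $\gamma$. We identify fixed points with these
patterns.

\subsection{Cohomology}
Write $H_T^*(\mathrm{pt})=\C[t]$, and put
$H_\gamma\defeq H_T^*(Y_\gamma)\otimes_{\C[t]}R$ and
$H_\gamma^\vee\defeq\Hom_R(H_\gamma,R)$. For a fixed point $x$, let
$\res_x\in H_\gamma^\vee$ be the restriction to $x$, and let $e(x)$ be the
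equivariant Euler class of $T_xY_\gamma$. We define the {\it deformed pattern\/}
$\tx$ by
\[
  \tx_{i\alpha}\defeq x_{i\alpha}+\alpha t .
\]

\begin{Lemma}\label{lem:top}
\textup{(1)} $H_\gamma$ is free over $R$, and
$H_\gamma/tH_\gamma=H^*(Y_\gamma)\cong H^*(i_o^*\rho_{\gamma*}\C)$. The $\res_x$
form a basis of $H_\gamma^\vee\otimes_RK$.

\textup{(2)} There is a surjective $R$-algebra homomorphism
$\kappa_\gamma\colon R\otimes\Gamma\to H_\gamma$ with
$\res_x\circ\,\kappa_\gamma=\ev_{\tx}$. Modulo $t$ it kills a power of the maximal
ideal of $\gamma$.

\textup{(3)} The bilinear form $(\res_x,\res_y)=\delta_{xy}e(x)$ is $R$-valued on
$H_\gamma^\vee$. Its reduction modulo $t$ has rank $\mult(P,\gamma)$.
\end{Lemma}

\begin{proof}
As $T$ contracts $S$, every $T$-equivariant constructible complex $\mathcal K$ on
$S$ satisfies
\begin{equation}\label{eq:contract}
  H^*(S,\mathcal K)=H^*(i_o^*\mathcal K),\qquad
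  H^*_c(S,\mathcal K)=H^*(i_o^!\mathcal K)
\end{equation}
(see e.g., \cite{Braden}).

(1) Since $\rho_\gamma$ is proper, every point of $Y_\gamma$ has a limit as
$\tau\to0$. So the attracting sets of the fixed points pave $Y_\gamma$ by affine
spaces \cite{BB}. Hence $H^*(Y_\gamma)$ and $H_c^*(Y_\gamma)$ vanish in odd
degrees. Their equivariant versions are then free over $\C[t]$, and specialize to
them at $t=0$. The other assertions follow from \eqref{eq:contract} and the
localization theorem.

(2) Let $\kappa_\gamma$ send $\sA_i(u)$ to $\prod_m\prod_z(u+m+z)$, where $z$ runs
over the equivariant Chern roots of $\cG_i(m)$. By \eqref{eq:fixed} this restricts
to $\prod_\alpha(u+\tx_{i\alpha})$ at $x$. Modulo $t$ it differs from $\gamma_i$ by
nilpotents, so the image $\Lambda$ of $\Gamma$ in $H^*(Y_\gamma)$ is an artinian
ring supported at $\gamma$. By Hensel's lemma, the factorization of $\gamma_i$ into
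powers of distinct $u+m$ lifts to $\Lambda$, and its lift to $H^*(Y_\gamma)$ is
unique. Thus $\Lambda$ contains the Chern classes of each $\cG_i(m)$, and hence
the image of $H^*(X_\gamma)$.

Now $H^*(Y_\gamma)=H^*(G'\times Y_\gamma)$ is spanned by the classes of closures of
cells. These extend to $X_\gamma$, by taking closures in the open embedding
\eqref{eq:product}. So $\Lambda=H^*(Y_\gamma)$, and $\kappa_\gamma$ is surjective
by Nakayama's lemma.

(3) The integration pairing of $H^*_{T,c}(Y_\gamma)\otimes_{\C[t]}R$ with
$H_\gamma$ is perfect, as it is so modulo $t$. It identifies the former module with
$H_\gamma^\vee$, and the class of a fixed point $x$ with $\res_x$. By the
self-intersection formula, $(\ ,\ )$ is the intersection form. It is therefore
$R$-valued, and its rank modulo $t$ is the rank of
$H_c^*(Y_\gamma)\to H^*(Y_\gamma)$.

Up to shifts, this map is the direct sum of the maps
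$H_c^*(S,\mathcal K)\to H^*(S,\mathcal K)$ for $\mathcal K=IC(O_Q\cap S)$, each
taken $\mult(Q,\gamma)$ times. For $Q=P$, $\mathcal K$ is the skyscraper sheaf at
$o$, and the map has rank $1$. For $Q\ne P$, the costalk of $\mathcal K$ at $o$
lies in positive degrees and the stalk in negative degrees, so the map is zero by
\eqref{eq:contract}.
\end{proof}

\section{Contravariant form = intersection form}\label{sec:form}

We keep $P$ and the notation of \S\ref{subsec:slice}.

\subsection{A deformation of the Verma module}
Put
\[
  \Delta_K\defeq\bigoplus_{x\text{ a pattern}}K\ev_{\tx}\subset\Hom_\C(\Gamma,K),
  \qquad \Delta\defeq\Delta_K\cap\Hom_\C(\Gamma,R).
\]
The sum is direct, since the $\ev_{\tx}$ are distinct characters. The entries in
each row of $\tx$ are distinct, so we can apply Lagrange interpolation to
\eqref{eq:GT}. It expresses $\sB_i(u)\ev_{\tx}$ and $\sC_i(u)\ev_{\tx}$ by the
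evaluations at $\tx+\delta_{i\alpha}$ and $\tx-\delta_{i\alpha}$ respectively. If
$x\pm\delta_{i\alpha}$ is not a pattern, then $\tx_{i\pm1,\alpha}=\tx_{i\alpha}$,
and the corresponding coefficient vanishes. Hence $\Delta_K$ and $\Delta$ are
$W(\pi)$-submodules.

\begin{Proposition}\label{prop:Verma}
We have $\Delta=\bigoplus_\gamma H_\gamma^\vee$, where $\ev_{\tx}$ corresponds to
$\res_x$, and $\Delta/t\Delta\cong M(P)$. Moreover
$M(P)_\gamma=H_\gamma^\vee/tH_\gamma^\vee$, so that
\[
  \dim M(P)_\gamma=\dim H^*(i_o^*\rho_{\gamma*}\C).
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:top}(1),(2), the maps $\kappa_\gamma$ identify $\Delta_K$ with
$\bigoplus_\gamma\Hom_R(H_\gamma,K)$. For any finite set of $\ell$-weights, the map
$R\otimes\Gamma\to\prod H_\gamma$ is surjective, by the Chinese remainder theorem
modulo $t$ and Nakayama's lemma. So a functional is $R$-valued on $\Gamma$ if and
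only if each of its components is $R$-valued on $H_\gamma$. This is the first
assertion.

By the definition of $\Delta$, reduction modulo $t$ embeds $\Delta/t\Delta$ into
$\Gamma^*$. The image contains $\ev_{x^0}$, and hence $M(P)$ by
Lemma~\ref{lem:embed}. Its $\ell$-weight spaces are the
$H_\gamma^\vee/tH_\gamma^\vee$, whose dimensions count patterns. So both modules
have the Hilbert series \eqref{eq:Hilbert}, and they are equal.
\end{proof}

\subsection{Norms of patterns}
Let $z!$ denote Euler's gamma function at $z+1$. It satisfies $z!=z\cdot(z-1)!$.
It has no zeros, and its poles are simple and lie at the negative integers. In
analogy with the classical norm formula for Gelfand-Tsetlin bases (see
\cite[\S2]{Molev}), we put
\begin{equation}\label{eq:norm}
  \nu(x)\defeq\prod_{i<n}\prod_{\alpha\le d_i}
  \frac{\prod_{\beta\le d_{i+1}}(\tx_{i+1,\beta}-\tx_{i\alpha})!}
       {\prod_{\beta\le d_i}(\tx_{i\beta}-\tx_{i\alpha})!}
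\end{equation}
for a pattern $x$. The arguments which do not involve $t$ have $\beta=\alpha$, and
are nonnegative integers. So the Laurent expansion at $t=0$ makes $\nu(x)$ an
element of $K^\times$.

\begin{Lemma}\label{lem:adjoint}
For the form on $\Delta_K$ in which the $\ev_{\tx}$ are orthogonal with squares
$\nu(x)$, the operator $\sA_i(u)$ is self-adjoint, and $\sC_i(u)$ is adjoint to
$(-1)^{p_i}\sB_i(u)$.
\end{Lemma}

\begin{proof}
The first assertion is clear. Let $x$ and $y=x-\delta_{i\alpha}$ be patterns, and
put $z=\tx_{i\alpha}$. By \eqref{eq:GT}, the coefficient of $\ev_{\tilde y}$ in
$\sC_i(u)\ev_{\tx}$ and the coefficient of $\ev_{\tx}$ in $\sB_i(u)\ev_{\tilde y}$
are
\begin{align*}
  \mathsf c&=\prod_{\beta\le d_{i-1}}(\tx_{i-1,\beta}-z)
     \prod_{\beta\ne\alpha}\frac{u+\tx_{i\beta}}{\tx_{i\beta}-z},\\
  \mathsf b&=-\prod_{\beta\le d_{i+1}}(\tx_{i+1,\beta}-z+1)
     \prod_{\beta\ne\alpha}\frac{u+\tx_{i\beta}}{\tx_{i\beta}-z+1}.
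\end{align*}
On the other hand,
\[
  \frac{\nu(y)}{\nu(x)}=
  \frac{\prod_{\beta\le d_{i+1}}(\tx_{i+1,\beta}-z+1)}
       {\prod_{\beta\le d_{i-1}}(z-\tx_{i-1,\beta})}
  \prod_{\beta\ne\alpha}\frac{z-\tx_{i\beta}}{\tx_{i\beta}-z+1}.
\]
Thus $\mathsf c\,\nu(y)=(-1)^{d_{i-1}+d_i}\mathsf b\,\nu(x)$, as required.
\end{proof}

The next lemma is the key to the proof.

\begin{Lemma}\label{lem:Euler}
There are a constant $C\in K^\times$ and units $\theta_\gamma\in H_\gamma$ such that
\[
  \nu(x)=C\,\res_x(\theta_\gamma)\,e(x)
\]
for every $\gamma$ and every pattern $x$ of $\ell$-weight $\gamma$. Moreover
$e(x^0)=1$.
\end{Lemma}

\begin{proof}
For $c\in\C$ define an invertible power series $g_c(z)$ by
\[
  (c+z)!=\begin{cases} g_c(z)/z&\text{if $c\in\Z_{<0}$},\\
                       g_c(z)&\text{otherwise}.\end{cases}
\]
We substitute this into \eqref{eq:norm}, with $z=(\beta-\alpha)t$. By
\eqref{eq:fixed}, the factors $g_c$ multiply to the restriction to $x$ of
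\[
  \theta_\gamma\defeq\prod_{i<n}\prod_{m,m'}
  \frac{g_{m'-m}\bigl(\Hom(\cG_i(m),\cG_{i+1}(m'))\bigr)}
       {g_{m'-m}\bigl(\Hom(\cG_i(m),\cG_i(m'))\bigr)}.
\]
Here $g_c$ of a bundle is the product of $g_c$ over its equivariant Chern roots.
This is a unit of $\prod_kH_T^k(Y_\gamma)=H_\gamma$.

It remains to collect the polar factors. Fix $(i,\alpha)$, and for $j=i,i+1$ put
\[
  I_j=\{\beta\le d_j\mid x_{j\beta}\succeq x_{i\alpha}\}\ \subset\
  J_j=\{\beta\le d_j\mid m_\beta-m_\alpha\in\Z\}.
\]
We have $\alpha\in I_i\subset I_{i+1}$ and $J_i\subset J_{i+1}$. Write
$[I]=\prod_{\beta\in I\setminus\{\alpha\}}(\beta-\alpha)t$. The polar factors
belonging to $(i,\alpha)$ give
\[
  \frac{[J_i\setminus I_i]}{[J_{i+1}\setminus I_{i+1}]}
  =\frac{[I_{i+1}\setminus I_i]}{[J_{i+1}\setminus J_i]}.
\]
The denominator on the right depends on neither $x$ nor $\gamma$. The set
$I_{i+1}\setminus I_i$ indexes a basis of $U_{i+1}(m)/U_i(m)$ for $m=x_{i\alpha}$.
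So by \eqref{eq:tangent}, the product of the numerators over all $(i,\alpha)$ is
the Euler class of $T_xX_\gamma$. By \eqref{eq:product} this is $e(x)$ times the
Euler class of $\operatorname{Lie}G'$, which is also a constant. The formula
follows.

For $x=x^0$ we have
$I_{i+1}\setminus I_i=\{d_i<\beta\le d_{i+1}\mid m_\beta\succeq m_\alpha\}$. Then
$\dim X_\gamma=\dim G'$, so $T_{x^0}Y_\gamma=0$.
\end{proof}

\subsection{The rank of the form}

\begin{Proposition}\label{prop:simple}
We have $\dim L(P)_\gamma=\mult(P,\gamma)$.
\end{Proposition}

\begin{proof}
Divide the form of Lemma~\ref{lem:adjoint} by $C$, and denote the result by
$\langle\ ,\ \rangle$. The summands $H_\gamma^\vee$ of $\Delta$ are orthogonal, and
on each of them $\langle\xi,\eta\rangle=(\theta_\gamma\xi,\eta)$ by
Lemma~\ref{lem:Euler}. Since $\theta_\gamma$ acts invertibly on $H_\gamma^\vee$,
Lemma~\ref{lem:top}(3) shows that $\langle\ ,\ \rangle$ is $R$-valued on $\Delta$,
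and that the induced form on $\Delta/t\Delta=M(P)$ has rank $\mult(P,\gamma)$ on
$M(P)_\gamma$.

Its radical is a submodule by Lemma~\ref{lem:adjoint}. It is proper, because
$e(x^0)=1$ gives $\langle v_+,v_+\rangle\ne0$. Conversely, a proper submodule lies
in positive depths, so it is orthogonal to $v_+$. By Lemma~\ref{lem:adjoint} it is
then orthogonal to $W(\pi)v_+=M(P)$. Therefore the quotient by the radical is
$L(P)$.
\end{proof}

\section{Graded quiver varieties}\label{sec:quiver}

We show that the slice $S$ is the graded quiver variety in $(*)$. Identifications
of this kind are known (\cite{Zelevinsky}, \cite[\S8(ii)]{Na}, \cite{BFN}). We
include a direct proof, obtained by evaluating the based map of \cite[\S3]{Na} at
the point $1$.

\subsection{Definition}
Let $W=\bigoplus W_i(m)$ be any bigraded space with $\dim W_i=p_i$, and let
$\bw=(\dim W_i(m))$. It arises as in \S\ref{subsec:slice} from the highest weight
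$\bigl(\prod_m(u+m)^{w_i(m)}\bigr)_i$. Let $o$, $G''$, $S$ be the corresponding
objects. For a finite dimensional space $V=\bigoplus_{0<i<n,\,m\in\C}V_i(m)$ with
dimension vector $\bv$, consider linear maps
\begin{alignat*}{2}
  B_1&\colon V_i(m)\to V_{i+1}(m),&\qquad B_2&\colon V_i(m)\to V_i(m-1),\\
  a&\colon W_i(m)\to V_i(m),& b&\colon V_i(m)\to W_{i+1}(m-1)
\end{alignat*}
with $[B_1,B_2]+ab=0$. Call a graded subspace of $V$ {\it invariant\/} if $B_1$ and
$B_2$ preserve it. The datum is {\it stable\/} if $V$ is the only invariant
subspace containing $a(W)$, and {\it costable\/} if $0$ is the only one contained
in $\Ker b$.

Let $\Q_0^\bullet(\bv,\bw)$ be the affine quotient of the variety of these data by
$\prod\GL(V_i(m))$, and $\Q^{\bullet\reg}(\bv,\bw)$ the subset given by stable and
costable data. Let $\Q_0^\bullet(\bw)$ be the union of the $\Q_0^\bullet(\bv,\bw)$
under extension by zero. These are the varieties of \cite[\S7]{Na}. They become
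graded quiver varieties of type $A$ when $V_i(m)$, $W_i(m)$ are placed at the
vertex $i+m$. To $\bv$ one attaches the tuple $Q=e^{\bv}e^{\bw}$ of rational
functions
\begin{equation}\label{eq:label}
  Q_i(u)=\prod_m(u+m)^{w_i(m)+v_i(m+1)-v_i(m)-v_{i-1}(m+1)+v_{i-1}(m)}.
\end{equation}
This tuple determines $\bv$, and we write $\bv=\bv_Q$.

\begin{Remark}\label{rem:sign}
The factors are written $u-m$ in \cite[\S7]{Na}. We use $u+m$, which agrees with
the action of $\sA_i(u)$ by a Chern polynomial in \cite[\S6]{Na}. The sign can be
checked for $\gl_2$: the module $M(u+m_1,u+m_2)$ is reducible exactly when
$m_1\succ m_2$, that is, when there is a path from $W_1(m_1)$ to $W_2(m_2)$.
\end{Remark}

\subsection{Identification with the slice}
Since $B_1$, $B_2$ are nilpotent, we can put
\[
  g\defeq1-b(1-B_1)^{-1}(1-B_2)^{-1}a\in G''.
\]
The block of $1-g$ from $W_i(m)$ to $W_{i+j+1}(m-k-1)$ is $bB_1^jB_2^ka$.

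\begin{Proposition}\label{prop:quiver}
The assignment $(B_1,B_2,a,b)\mapsto go$ gives an isomorphism
$\Q_0^\bullet(\bw)\cong S$. It matches the nonempty strata
$\Q^{\bullet\reg}(\bv_Q,\bw)$ with the nonempty intersections $O_Q\cap S$.
\end{Proposition}

\begin{proof}
Reordering a word in $B_1$, $B_2$ changes it by terms in which $ab$ stands between
two shorter words. By induction on the length, a stable $V$ is therefore spanned
by the images of the $B_2^kB_1^ja$, and in a costable $V$ the maps $bB_1^jB_2^k$
have no common kernel. The invariant functions are generated by traces along
oriented cycles, of which there are none, and by matrix entries of paths from $W$
to $W$ \cite[Th.~1.3]{Lusztig}. By the same induction, the entries of the
$bB_1^jB_2^ka$ suffice. So we get compatible closed embeddings
$\Q_0^\bullet(\bv,\bw)\to S$.

Next we find the orbit of $go$ for a stable and costable datum. Define
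\[
  \psi_i=(1-B_2)^{-1}\sum_{j\le i}B_1^{i-j}a|_{W_j}\colon W_{\le i}\to V_i,\qquad
  \phi_i=b(1-B_1)^{-1}\colon V_i\to \bigoplus_{j>i}W_j.
\]
For $w\in W_{\le i}$, the equation $B_1(1-B_2)-ab=(1-B_2)B_1$ gives
$\psi_{i+1}(w-b\psi_iw)=B_1\psi_iw$. Hence the graph of $-\phi_i\psi_i$ is contained
in that of $-\phi_{i+1}\psi_{i+1}$. The former contains $gW_i$, so by induction it
equals $gW_{\le i}$.

Let $w\in W_{\le i}\cap W(\succeq m)$, and let $v$ be the component of $\psi_iw$ in
$V_i(m)$. The component in $V_i(m-k)$ is then $B_2^kv$. So $w-\phi_i\psi_iw$ lies
in $W(\succeq m)$ if and only if $bB_1^jB_2^kv=0$ for all $j,k\ge0$, that is, if and
only if $v=0$. The map $w\mapsto v$ is onto $V_i(m)$ by stability. Therefore
\[
  \dim gW_{\le i}\cap W(\succeq m)=\dim W_{\le i}\cap W(\succeq m)-v_i(m).
\]
By \eqref{eq:label} this says that $go\in O_Q$ with $Q=e^{\bv}e^{\bw}$.

It remains to obtain every $g\in G''$ from a stable and costable datum. Take a
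vector space with basis $[j,k,\alpha]$ ($j,k\ge0$, $1\le\alpha\le N$), of bidegree
$(i+j,m-k)$ when $e_\alpha\in W_i(m)$. Let $b[j,k,\alpha]$ be the component of
$(1-g)e_\alpha$ in $W_{i+j+1}(m-k-1)$, and put
\[
  ae_\alpha=[0,0,\alpha],\quad B_1[j,k,\alpha]=[j+1,k,\alpha],\quad
  B_2[0,k,\alpha]=[0,k+1,\alpha].
\]
Extend $B_2$ by induction on $j$, using $B_2B_1=B_1B_2+ab$. Then
$[j,k,\alpha]=B_1^jB_2^kae_\alpha$. Divide by the largest invariant subspace in
$\Ker b$. This subspace contains each component of bidegree $(i,m)$ such that
$i\ge n$, or such that $W(m')=0$ for all $m'\prec m$. So the quotient is a finite
dimensional datum of the required shape. It is stable and costable, and gives $g$.
\end{proof}

\section{Simple modules}\label{sec:simple}

\subsection{IC sheaves}
Part (2) of the following theorem is Nakajima's formula $(*)$.

\begin{Theorem}\label{thm:main}
\textup{(1)} For highest weights $P$, $Q$ with $\prod P_i=\prod Q_i$, and any
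$y\in O_P$,
\[
  [M(P):L(Q)]=\dim H^*(i_y^*IC(O_Q)).
\]

\textup{(2)} Let $\bw$ be any dimension vector with $\sum_mw_i(m)=p_i$, and let
$y\in\Q^{\bullet\reg}(\bv_P,\bw)$. Every composition factor $L(Q)$ of $M(P)$
corresponds to a nonempty stratum $\Q^{\bullet\reg}(\bv_Q,\bw)$ of
$\Q_0^\bullet(\bw)$, and for every such stratum
\[
  [M(P):L(Q)]=\dim H^*\bigl(i_y^!\,IC(\Q^{\bullet\reg}(\bv_Q,\bw))\bigr).
\]
\end{Theorem}

\begin{proof}
(1) By equivariance we may take $y=o$. We apply Proposition~\ref{prop:Verma} to
$P$, and Proposition~\ref{prop:simple} to each $Q$. For every $\gamma$ we get
\begin{align*}
  \dim M(P)_\gamma=\dim H^*(i_y^*\rho_{\gamma*}\C)
  &=\sum_Q\dim H^*(i_y^*IC(O_Q))\,\mult(Q,\gamma)\\
  &=\sum_Q\dim H^*(i_y^*IC(O_Q))\,\dim L(Q)_\gamma .
\end{align*}
The assertion follows, as the $\ch L(Q)$ are linearly independent.

(2) Let $S$ be the slice attached to $\bw$. Proposition~\ref{prop:quiver} takes $y$
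to a point of $O_P\cap S$, and the strata to the nonempty $O_Q\cap S$. By
\eqref{eq:product}, $IC(O_Q)|_S$ is a shift of $IC(O_Q\cap S)$, and is zero when
$O_Q\cap S$ is empty. The stalk and the costalk of $IC(O_Q\cap S)$ at $y$ have the
same total dimension, by Verdier duality. Now apply (1).
\end{proof}

\subsection{KL polynomials}
Suppose that $Z(u)=\prod_k(u+\mu_k)$ with $\mu_1\succeq\dots\succeq\mu_N$. For a
highest weight $P$, the permutations $w\in S_N$ such that
\[
  P_i(u)=\prod_{d_{i-1}<\alpha\le d_i}(u+\mu_{w(\alpha)})\qquad(1\le i\le n)
\]
form a double coset of two parabolic subgroups. Let $w_P$ be its longest element.

\begin{Corollary}
We have $[M(P):L(Q)]=\mathsf P_{w_P,w_Q}(1)$, where $\mathsf P_{w,w'}(q)$ is the
Kazhdan-Lusztig polynomial of $S_N$.
\end{Corollary}

\begin{proof}
Take a basis of $W$ whose $k^{\mathrm{th}}$ vector lies in $W(\mu_k)$. Then $G$
contains the upper triangular matrices. The full flag variety maps smoothly onto
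$\cF$, and the Schubert cell of $w_Q$ is dense in the inverse image of $O_Q$. So
the stalk in Theorem~\ref{thm:main}(1) is, up to a shift, the stalk of the $IC$
sheaf of the Schubert variety of $w_Q$ on the cell of $w_P$. Its Poincar\'e
polynomial is $\mathsf P_{w_P,w_Q}$ by \cite[Th.~4.3]{KL}.
\end{proof}

This is the formula of \cite[\S8(ii)]{Na}, which settles the conjecture of
Brundan-Kleshchev. With the sign of Remark~\ref{rem:sign}, the permutations there
differ from ours by inversion and by conjugation with the longest element, and
both operations preserve Kazhdan-Lusztig polynomials. For a general $Z$, the
orbits are products over $\omega\in\C/\Z$. The multiplicity is then the
corresponding product of Kazhdan-Lusztig values if $O_P$ and $O_Q$ lie in the same
component of $\cF$, and is zero otherwise.

\end{document}
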